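# On the smallest translation cover problem for convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of translating given convex polygons, with overlaps allowed, so that their union has minimum area. For thin rectangles in evenly spaced directions this is the classical Kakeya–Besicovitch problem. For arbitrary convex polygons we give a deterministic polynomial time $O(1)$-approximation algorithm and a randomized $O(1)$-competitive online algorithm. Our analysis determines, up to an absolute constant, the least area of a set that contains a translate of each member of *any* family of planar convex bodies: Córdoba's lower bound, which uses only pairwise overlaps, is always tight. We also show that the problem is NP-hard, and that for non-convex polygons it has no constant factor approximation unless P = NP. In three dimensions we obtain an $n^{o(1)}$-approximation.

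## 1 Introduction

The input of the smallest translation cover problem (STC) is a family $\mathcal K$ of convex bodies in the plane, i.e., compact convex sets with non-empty interior. A *translation cover* of $\mathcal K$ is a measurable set that contains a translate of each $K\in\mathcal K$. We write $|X|$ for the measure of a set $X$ and $\mathrm{OPT}(\mathcal K)$ for the infimum of the areas of all translation covers. In the algorithmic setting, $\mathcal K$ consists of $n$ polygons with rational vertices, and we want translations that minimize the area of their union. For example, we may need to mill a recess that can hold any one of several parts, each in a prescribed orientation, while removing as little material as possible.

Most earlier algorithms require the cover to be convex. For the unit segments of all directions, the best convex cover is an equilateral triangle [Pál21]. For $n$ arbitrary segments it can be computed in time $O(n\log n)$ [ABC+14], and for a fixed number of polygons there is a $(1+\epsilon)$-approximation [JA26].

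Besicovitch [Bes28] discovered that non-convex covers can be much smaller. For $n$ rectangles of size $1\times\frac1n$ in evenly spaced directions the optimum is $\Theta(1/\log n)$ [Cór77, Kei99]. In particular, giving all bodies a common center can lose a factor $\Omega(\log n)$. The closest work to ours is a recent preprint [PKA26, Section 10]. It treats $\delta$-neighborhoods of unit segments with an arbitrary set of slopes, and expresses the order of the optimal area as a capacity of this set.

In these sharp bounds all bodies have the same length and thickness. We are not aware of a result that gives the order of $\mathrm{OPT}$ for general families, or of a constant factor algorithm, even for rectangles. This paper resolves both questions.

### 1.1 Our contribution

We enclose each polygon in a parallelogram and group the polygons by their widths. Within a group, the slope and the thickness of a polygon determine a node of a ternary tree. We process the tree bottom-up. At each node we slide two of the three partial solutions vertically against each other so that they overlap as much as possible. This generalizes Perron's construction [Per28].

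**Theorem 1.** *STC for convex polygons admits a deterministic polynomial time $O(1)$-approximation algorithm.*

For the analysis, let $\mathrm{ov}(K,L):=\max_t|K\cap(L+t)|$ and define
$$\mathrm{LB}(\mathcal K):=\sup_a\frac{\big(\sum_Ka_K|K|\big)^2}{\sum_{K,L}a_Ka_L\,\mathrm{ov}(K,L)},$$
where $a$ ranges over the non-negative weights on $\mathcal K$ with finite non-empty support. This is the best bound that the $L^2$ argument of Córdoba [Cór77] can give.

It does not suffice to add up the optima of classes of congruent bodies. For each $k\in\{m,\dots,2m\}$, take $3^k$ rectangles of size $1\times3^{-k}$ in evenly spaced directions. Each class needs area $\Theta(1/m)$, and so does the whole family. We therefore handle all thicknesses at once, using a potential that adds a small quadratic term to the area. Different widths, in contrast, can be separated. We prove that the optima of all width groups add up to only $O(\mathrm{LB})$, however many groups there are.

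**Theorem 2.** *Every non-empty family $\mathcal K$ of planar convex bodies, finite or infinite, satisfies*
$$\mathrm{LB}(\mathcal K)\le\mathrm{OPT}(\mathcal K)\le 40000\cdot\mathrm{LB}(\mathcal K).$$

Thus the pairwise overlaps determine the optimum up to a constant factor, and a cover of finite area exists if and only if $\mathrm{LB}(\mathcal K)<\infty$. We have not tried to make the constant small.

The analysis also applies when we slide at random. Then the position of a body does not depend on the other bodies at all. Hence the bodies may arrive one at a time, each to be placed irrevocably.

**Theorem 3.** *STC admits a randomized online algorithm that is $O(1)$-competitive against an oblivious adversary.*

Next we consider convex bodies in $\mathbb R^d$ and the *centering algorithm*, which moves the centroid of each body to the origin. We show that its quality is governed by the Kakeya conjecture for unions of tubes, which we state in Section 3. For $d=3$ this conjecture is a theorem of Wang and Zahl [WZ25].

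**Theorem 4.** *For each fixed $d\ge2$, the centering algorithm is an $n^{o(1)}$-approximation for $n$ convex bodies in $\mathbb R^d$ if and only if the Kakeya tube conjecture holds in $\mathbb R^d$. In particular, STC for convex polyhedra in $\mathbb R^3$ admits a polynomial time $n^{o(1)}$-approximation.*

Finally, we show that Theorem 1 can neither be made exact nor be extended to non-convex polygons, unless P = NP.

**Theorem 5.** *STC is NP-hard for convex polygons. For simple polygons it is NP-hard to approximate within any constant factor.*

We leave open whether there is a PTAS for convex polygons, and whether a constant factor is possible in $\mathbb R^3$.

### 1.2 Other related work

Bateman and Katz [BK08] and Bateman [Bat09] built random Kakeya-type sets from trees of slopes, in order to study directional maximal operators. They bounded the area through Lyons' relation between percolation and electrical resistance [Lyo92]. Our use of a slope tree and its conductance follows them. Gauvan [Gau22] used such trees for rectangles of varying eccentricity. Babichenko et al. [BPP+14] obtained sets of optimal order for evenly spaced directions from random walks.

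Aamand, Abrahamsen, and Bartlmae [AAB26] applied the Wang–Zahl theorem to *disjoint* packings of polyhedra. Like them, in Section 3 we form groups of objects and normalize each group by a linear map. Winslow [Win12] proved that finding a smallest polyomino containing given polyominoes is NP-hard, and hard to approximate if the cells are colored.

## 2 Constant factor approximation in the plane

In this section we prove Theorems 1, 2, and 3. We begin with Córdoba's argument.

**Lemma 6.** $\mathrm{LB}(\mathcal K)\le\mathrm{OPT}(\mathcal K)$.

*Proof.* Suppose that $X$ contains $K+t_K$ for each $K$, and let $f:=\sum_Ka_K\mathbf 1_{K+t_K}$. By Cauchy–Schwarz,
$$\Big(\sum_Ka_K|K|\Big)^2=\Big(\int_Xf\Big)^2\le|X|\int f^2\le|X|\sum_{K,L}a_Ka_L\,\mathrm{ov}(K,L).\qquad\square$$

Call a body *flat* if its horizontal extent is at least its vertical extent. The remaining bodies become flat when we swap the coordinates, and passing to a subfamily does not increase $\mathrm{LB}$. At the cost of a factor 2, we may therefore assume that all bodies are flat.

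For each $K$ fix a leftmost and a rightmost point. Let $w_K$ be their horizontal distance, and let $s_K\in[-1,1]$ be the slope of the segment between them. Let $P_K$ be the smallest parallelogram containing $K$ with two vertical sides and two sides of slope $s_K$. Denote the length of its vertical sides by $h_K$. The following two-triangle argument is standard in polygon packing; see [MW20] for bounding boxes and [AABK23] for parallelograms.

**Lemma 7.** $|K|\ge w_Kh_K/2$ *and* $h_K\le2w_K$.

*Proof.* The body $K$ touches both non-vertical sides of $P_K$. Joining a touching point on each side to the segment gives two triangles in $K$ with total area $w_Kh_K/2$. The second claim follows since $|K|\le w_K^2$. $\square$

The *slope tree* is the infinite ternary tree whose root is the interval $[-\frac32,\frac32)$, and in which the children of an interval are its three half-open thirds. Each node counts as its own ancestor and descendant. For a node $v$ with midpoint $s_v$ and length $\delta_v$, define
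$$Z_v:=\{(x,y):0\le x\le1,\ |y-s_vx|\le2\delta_v\}.$$

For $j\in\mathbb Z$ define the group $\mathcal K_j:=\{K:2^{j-1}<w_K\le2^j\}$. We assign to $K\in\mathcal K_j$ the unique node $v=v(K)$ that contains $s_K$ and satisfies
$$\delta_v<2^{-j}h_K\le3\delta_v.\tag{1}$$
It exists by Lemma 7. Translate $K$ so that the midpoint of the left side of $P_K$ is the origin. Then $K\subseteq2^jZ_v$, because each point of $2^{-j}P_K$ satisfies $|y-s_Kx|\le\frac32\delta_v$, and $|s_K-s_v|\le\frac12\delta_v$.

A *move* at a node $v$ consists of a pair $u,u'$ of its children, taken from left to right, and a number $\tau\in[-\delta_v,\delta_v]$. It gives the offsets $\sigma_u:=\tau$ and $\sigma_{u'}:=-\tau$ to these children, and offset $0$ to the third child. In a *random move*, the pair and $\tau$ are uniform and independent of each other and of all other moves.

For each group we choose a move at each node. Let $b_v$ be the sum of the offsets on the path from the root to $v$. We place $K\in\mathcal K_j$ by shifting it vertically by $2^jb_{v(K)}$. It then lies in its *container* $2^j\big(Z_{v(K)}+(0,b_{v(K)})\big)$.

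We now define the quantity that links the upper and the lower bound. Let $\mathcal K_j$ be finite and non-empty. A node is *occupied* if it equals $v(K)$ for some $K\in\mathcal K_j$. Let $T_j$ be the finite tree of all nodes that have an occupied descendant but no occupied proper ancestor. Its leaves are exactly its occupied nodes. Set $\gamma_v:=\delta_v$ for each leaf. For each inner node set
$$\frac1{\gamma_v}:=\frac1{\delta_v}+\frac1{\sum_u\gamma_u},\tag{2}$$
where $u$ ranges over the children of $v$ in $T_j$. Let $\Gamma_j$ be the value at the root, and let $\Gamma_j:=0$ for an empty group. In electrical terms, $\Gamma_j$ is the conductance of $T_j$ when each node $v$ has resistance $1/\delta_v$.

We prove the next lemma in Sections 2.1 and 2.2.

**Lemma 8.** *For a finite group $\mathcal K_j$ and random moves, the union of the containers has expected area at most $44\cdot4^j\Gamma_j$. For polygons, moves that achieve this bound can be computed deterministically in polynomial time.*

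The matching lower bound is proved in Section 2.3.

**Lemma 9.** *Each finite family $\mathcal K$ of flat bodies satisfies $\sum_j4^j\Gamma_j\le432\cdot\mathrm{LB}(\mathcal K)$.*

Since $2\cdot44\cdot432<40000$, Lemmas 6, 8, and 9 imply Theorem 1, and Theorem 2 for finite families. They also imply Theorem 3, as we can draw each random move when it is first needed.

Now let $\mathcal K$ be infinite, and use random moves. The container of $K\in\mathcal K_j$ depends only on the pair $(j,v(K))$, and there are countably many such pairs. Choose one body for each pair that occurs. Apply Lemmas 8 and 9 to the first $m$ chosen bodies and let $m\to\infty$. By monotone convergence, the union of all containers has expected area at most $44\cdot432\cdot\mathrm{LB}(\mathcal K)$. This union is a translation cover, which completes the proof of Theorem 2.

### 2.1 Random moves

Let $u$ be a child of $v$. Since $|s_u-s_v|\le\delta_u=\delta_v/3$, we have
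$$Z_u\subseteq\{(x,y):0\le x\le1,\ |y-s_vx|\le\delta_v\}.\tag{3}$$
Hence $Z_u+(0,\sigma_u)\subseteq Z_v$ for every move. The containers are therefore nested along each path, and only those of the leaves of $T_j$ matter.

Define $X_v:=Z_v$ for each leaf of $T_j$. For each inner node define $X_v:=\bigcup_u(X_u+(0,\sigma_u))$, where $u$ ranges over the three children and $X_u:=\emptyset$ if $u\notin T_j$. Then $X_v\subseteq Z_v$, and the union of the containers is $2^jX_{\mathrm{root}}$. Let $m_v(x)\le4\delta_v$ be the length of the vertical section of $X_v$ at $x\in[0,1]$.

Fix an inner node $v$ and all moves below it. The *gain* of a move $(u,u',\tau)$ at $v$ is
$$G_v:=|(X_u+(0,\tau))\cap(X_{u'}-(0,\tau))|.$$
Let $Q_v:=\sum_{\{u,u'\}}\int_0^1m_um_{u'}\,dx$, where the sum is over the three pairs of children.

**Lemma 10.** *For a fixed pair $u,u'$ and uniform $\tau$, the expected gain is $\frac1{4\delta_v}\int_0^1m_um_{u'}\,dx$. Hence a random move has expected gain $Q_v/(12\delta_v)$.*

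*Proof.* Let $A,A'$ be the sections of $X_u,X_{u'}$ at $x$. By Fubini's theorem,
$$\int_{\mathbb R}|(A+\tau)\cap(A'-\tau)|\,d\tau=\tfrac12|A||A'|.$$
By (3), $A$ and $A'$ lie in a common interval of length $2\delta_v$, so the integrand vanishes for $|\tau|>\delta_v$. Divide by $2\delta_v$ and integrate over $x$. $\square$

The gain accounts only for the mixed products $m_um_{u'}$. We supply the missing squares through the potential
$$\Phi_v:=\int_0^1\Big(m_v+\frac{m_v^2}{78\delta_v}\Big)dx.$$
It satisfies $|X_v|\le\Phi_v\le\frac{41}{39}|X_v|$. Let
$$F_v(S):=\frac{S}{1+S/(44\delta_v)}.$$
This function is increasing and concave for $S\ge0$, and (2) says that $F_v(44\sum_u\gamma_u)=44\gamma_v$.

**Lemma 11.** *Every move at an inner node $v$ satisfies*
$$\Phi_v\le F_v\Big(\sum_u\Phi_u\Big)+\frac{Q_v}{13\delta_v}-G_v.$$

*Proof.* Let $M:=\sum_um_u$ and $S:=\sum_u\Phi_u$. We have $|X_v|\le\int M-G_v$. Also $m_v\le M$, since all shifts are vertical. Thus
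$$\Phi_v+G_v\le\int M+\frac1{78\delta_v}\int M^2.$$
On the other hand, $78\delta_u=26\delta_v$ for each child $u$, and so
$$S+\frac{Q_v}{13\delta_v}=\int M+\frac1{26\delta_v}\int M^2.$$
The two right-hand sides differ by
$$\frac1{39\delta_v}\int M^2\ \ge\ \frac1{39\delta_v}\Big(\int M\Big)^2\ \ge\ \frac1{39\delta_v}\Big(\frac{39}{41}S\Big)^2\ \ge\ \frac{S^2}{44\delta_v}.$$
The claim follows since $S-S^2/(44\delta_v)\le F_v(S)$. $\square$

We show by induction that random moves give $\mathbb E\,\Phi_v\le44\gamma_v$. At a leaf we have $\Phi_v\le\frac{41}{39}\cdot4\delta_v\le44\gamma_v$. At an inner node, Lemmas 10 and 11 and Jensen's inequality give
$$\mathbb E\,\Phi_v\le\mathbb E\,F_v\Big(\sum_u\Phi_u\Big)\le F_v\Big(44\sum_u\gamma_u\Big)=44\gamma_v.$$
For the root, this is the first part of Lemma 8.

### 2.2 Deterministic moves

The same induction gives $\Phi_v\le44\gamma_v$ whenever each move has gain at least $Q_v/(13\delta_v)$. We compute such moves bottom-up. Let $\delta_*$ be the smallest length of a node of $T_j$. By (1), $\log(1/\delta_*)$ is polynomially bounded in the input size, and hence so is the size of $T_j$. At a node with fewer than two children in $T_j$ we take $\tau=0$. If this is an inner node then $Q_v=0$, so the move is good enough.

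Consider any other node $v$ and a pair of its children. Their sets consist of at most $n$ parallelograms in total. As $\tau$ varies, the arrangement of the $O(n)$ boundary lines changes combinatorially at $O(n^3)$ values. Between these values its vertices move linearly, so the gain is a quadratic polynomial in $\tau$. Hence we can find a move of maximum gain $G^*$ in polynomial time. By Lemma 10,
$$G^*\ge\frac{Q_v}{12\delta_v}\qquad\text{and}\qquad G^*\ge\frac{(4\delta_*)^2}{4\delta_v}\ge\delta_*^2.$$

To keep the numbers short, we round $\tau$ towards zero to a multiple of $\eta:=\delta_*^2/(26n)$. Each vertical section consists of at most $n$ intervals, so the gain drops by at most $2n\eta\le G^*/13$. It thus remains at least $Q_v/(13\delta_v)$. All offsets are multiples of $\eta$ in $[-3,3]$ and have polynomial bit length. This completes the proof of Lemma 8.

### 2.3 Lower bound

We construct weights that certify Lemma 9. Within one group we use the electrical current in $T_j$.

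**Lemma 12.** *There are weights $\nu_K\ge0$ for $K\in\mathcal K_j$ with sum $\Gamma_j$ and the following property. Let $\nu_j(z)$ be the total weight of the bodies $K\in\mathcal K_j$ for which $v(K)$ is a descendant of $z$. Then $\sum_{z\in\pi}\nu_j(z)/\delta_z\le1$ for every downward path $\pi$ from the root of the slope tree.*

*Proof.* Set $p_{\mathrm{root}}:=1$, and set $p_u:=p_v(1-\gamma_v/\delta_v)$ for each child $u$ of $v$ in $T_j$. By (2) we have $1-\gamma_v/\delta_v=\gamma_v/\sum_u\gamma_u$. Hence $p_u\ge0$ and $\sum_up_u\gamma_u=p_v\gamma_v$.

For each leaf $v$, give weight $p_v\gamma_v$ to one body that occupies it. All other bodies get weight $0$. Then $\nu_j(z)=p_z\gamma_z$ on $T_j$, and $\nu_j(z)=0$ elsewhere. If $z$ is the last node of $\pi$ in $T_j$, the sum along $\pi$ telescopes to $1-p_z(1-\gamma_z/\delta_z)\le1$. $\square$

Next we bound the overlap of two bodies, which may come from different groups. Let
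$$D(K,L):=\max\{\delta_{v(K)},\ \delta_{v(L)},\ |s_K-s_L|\}\le2.$$

**Lemma 13.** *For $K\in\mathcal K_i$ and $L\in\mathcal K_j$ we have*
$$\frac{\mathrm{ov}(K,L)}{|K||L|}\le\frac{16}{2^{i+j}D(K,L)}.$$

*Proof.* Consider the intersection of a translate of $P_K$ and a translate of $P_L$. Integrating over vertical sections shows that its area is at most $w_Lh_K$ and at most $w_Kh_L$. If $s_K\ne s_L$, the area is also at most $h_Kh_L/|s_K-s_L|$, which is the area in which the two infinite strips cross. By Lemma 7, the ratio in question is thus at most
$$\frac4{\max\{w_Kh_L,\ w_Lh_K,\ w_Kw_L|s_K-s_L|\}}.$$
Now use $w_K>2^{i-1}$, $w_L>2^{j-1}$, and (1). $\square$

Two nearby slopes can be far apart in the tree. After summing over all pairs, this costs only a constant factor.

**Lemma 14.** *Let $\rho_K\ge0$ be any weights on $\mathcal K$. Let $\rho(z)$ be the total weight of the bodies $K$ for which $v(K)$ is a descendant of $z$. Then*
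$$\sum_{K,L}\frac{\rho_K\rho_L}{D(K,L)}\le9\sum_z\frac{\rho(z)^2}{\delta_z}.$$

*Proof.* Given $K$ and $L$, consider the level of the tree whose intervals have length $\delta$ with $D(K,L)\le\delta<3D(K,L)$. Both $v(K)$ and $v(L)$ have an ancestor on this level, and these ancestors are equal or adjacent intervals. The left-hand side is therefore at most $3\sum\rho(z)\rho(z')/\delta_z$, summed over the ordered pairs of equal or adjacent nodes on a common level. Each node has at most three such partners, and $\rho(z)\rho(z')\le(\rho(z)^2+\rho(z')^2)/2$. $\square$

It remains to combine the groups. The following summation over scales is modeled on proofs of Maz'ya's strong capacitary inequality; see [Han79].

*Proof of Lemma 9.* Let $\Gamma:=\sum_j4^j\Gamma_j$. For $K\in\mathcal K_j$ define $a_K:=4^j\nu_K/|K|$ and $\rho_K:=2^j\nu_K$. Then $\sum_Ka_K|K|=\Gamma$. Lemmas 13 and 14 give
$$\sum_{K,L}a_Ka_L\,\mathrm{ov}(K,L)\le144\sum_z\frac{\rho(z)^2}{\delta_z}=144\sum_{i,j}2^{i+j}E_{ij},$$
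where $E_{ij}:=\sum_z\nu_i(z)\nu_j(z)/\delta_z$. By Lemma 12,
$$E_{ij}=\sum_{K\in\mathcal K_j}\nu_K\sum_{z\text{ ancestor of }v(K)}\frac{\nu_i(z)}{\delta_z}\le\Gamma_j.$$
Since $E_{ij}=E_{ji}$, we may always apply this with $j$ being the larger index. Hence
$$\sum_{i,j}2^{i+j}E_{ij}\le\sum_j\Gamma_j\Big(4^j+2\cdot2^j\sum_{i<j}2^i\Big)=3\Gamma.$$
Therefore $\mathrm{LB}(\mathcal K)\ge\Gamma^2/(432\,\Gamma)=\Gamma/432$. $\square$

## 3 Higher dimensions

In this section we prove Theorem 4. All constants may depend on $d$, and $B$ denotes the unit ball. A *$\delta$-tube* is the closed $\delta$-neighborhood of a unit segment. The *Kakeya tube conjecture* in $\mathbb R^d$ is the following statement.

> For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for all $\delta\in(0,1]$, any $m$ $\delta$-tubes whose axes form pairwise angles of at least $\delta$ have a union of volume at least $c_\epsilon m\delta^{d-1+\epsilon}$.

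For $d=3$ it follows from [WZ25, Theorem 1.2]; see [AAB26, Theorem 4] for this formulation.

One direction of Theorem 4 is short. Center $m$ such tubes at the origin. A point at distance at least $1/4$ from the origin lies in $O(1)$ of them, so their union has volume $\Omega(m\delta^{d-1})$. Also $m=O(\delta^{1-d})$. Hence the conjecture holds if centering is an $n^{o(1)}$-approximation.

For the other direction, assume the conjecture. Let $K_1,\dots,K_n$ have their centroids at the origin. The Minkowski–Radon inclusion $-K_i\subseteq dK_i$ shows that $S_i:=K_i\cap(-K_i)$ satisfies $S_i\subseteq K_i\subseteq dS_i$. Fix arbitrary vectors $t_i$. For $I\subseteq[n]$ define
$$U_I:=\bigcup_{i\in I}S_i,\qquad Y_I:=\bigcup_{i\in I}(S_i+t_i).$$
It suffices to prove that $|U_{[n]}|\le n^{o(1)}|Y_{[n]}|$.

### 3.1 Bodies of similar shape

**Lemma 15.** *If $\delta B\subseteq S_i\subseteq B$ for all $i\in I$, then $|U_I|\le O_\epsilon(\delta^{-\epsilon}\log(2/\delta))\,|Y_I|$.*

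*Proof.* We have $|\delta B|\le|Y_I|$. The rest of $U_I$ is covered by $O(\log(2/\delta))$ shells $\{x\in U_I:\lambda/2<\|x\|\le\lambda\}$ with $\lambda\le1$. In one such shell, choose a maximal set of points $x_1,\dots,x_m$ whose lines through the origin form pairwise angles of at least $\delta$. By maximality, the shell has volume $O(m\delta^{d-1}\lambda^d)$.

If $x_k\in S_i$, then $S_i$ contains $\frac12[-x_k,x_k]+\frac\delta2B$. This set contains a $\delta$-tube in direction $x_k$, scaled by $\lambda/2$. So $Y_I$ contains a translate of each of these $m$ scaled tubes, and $|Y_I|\ge c_\epsilon m\delta^{d-1+\epsilon}(\lambda/2)^d$. Summing over the shells proves the claim. $\square$

### 3.2 Clustering

In general, $1/\delta$ is not bounded in terms of $n$. We therefore form clusters that hardly overlap each other and consist of similar bodies.

Let $V:=\max_i|S_i|\le|Y_{[n]}|$. Discard all bodies of volume less than $V/n$. Together they contribute at most $V$ to $|U_{[n]}|$. Call two remaining indices $i,k$ *adjacent* if $|(S_i+t_i)\cap(S_k+t_k)|\ge V/n^2$. Let $\Lambda:=2^dn^2$.

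**Lemma 16.** *If $i$ and $k$ are adjacent, then $S_k\subseteq\Lambda S_i$.*

*Proof.* Let $C$ be the intersection of the two translates, and let $Q:=S_i\cap S_k$. Then $\frac12(C-C)\subseteq Q$. By the Brunn–Minkowski inequality, $|Q|\ge|C|\ge|S_k|/n^2$.

Let $x\in S_k$ have norm $\ell$ in the norm with unit ball $Q$. The segment $[-x,x]$ contains at least $\ell$ points $y$ with pairwise distances at least $2$ in this norm. The sets $\frac12(y+Q)$ lie in $S_k$ and have disjoint interiors. Thus $\ell\,2^{-d}|Q|\le|S_k|$, and so $\ell\le\Lambda$. $\square$

Fix an integer $r\ge1$. We apply region growing [Awe85]. Pick a remaining index, and let $I_k$ be the set of indices within distance $k$ of it in the adjacency graph of the remaining indices. Since $V/n\le|U_{I_k}|\le nV$, there is a $k<r$ with $|U_{I_{k+1}}|\le n^{2/r}|U_{I_k}|$. We make $I_k$ a cluster, delete $I_{k+1}$, and repeat.

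Indices in different clusters are not adjacent. Summing over the clusters $I$, we obtain
$$|U_{[n]}|\le V+n^{2/r}\sum_I|U_I|,\qquad\sum_I|Y_I|\le|Y_{[n]}|+\binom n2\frac V{n^2}\le2|Y_{[n]}|.$$

Consider a cluster grown from the index $i$. By Lemma 16, all its bodies lie between $\Lambda^{-r}S_i$ and $\Lambda^rS_i$. By John's theorem, there is an ellipsoid $E$ centered at the origin with $E\subseteq S_i\subseteq\sqrt d\,E$. After a linear map, which preserves ratios of volumes, Lemma 15 therefore applies with $\delta=\Lambda^{-2r}/\sqrt d$. Choosing $\epsilon=1/r^2$ gives
$$|U_{[n]}|\le O_r(n^{6/r}\log 2n)\,|Y_{[n]}|.$$
Since $r$ is arbitrary, the ratio is $n^{o(1)}$. In fixed dimension, the centroid of a polytope can be computed in polynomial time by triangulating it. This proves Theorem 4.

## 4 Hardness

In this section we prove the two parts of Theorem 5.

### 4.1 Convex polygons

We reduce from Partition. Two hexagons will hold each other in place, and their union will have two tallest vertical sections. Thin strips, one for each input number, overlap this union best if they can be split evenly between these two places.

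Let $H$ be the hexagon with vertices $(\pm4,0)$, $(\pm2,-2)$, $(2,2)$, and $(-1,3)$. Let $H'$ be its mirror image in the $y$-axis. In this subsection $\|t\|$ denotes the maximum norm.

**Lemma 17.** *There is a rational constant $c\in(0,1]$ such that $|(H+t)\cup H'|\ge|H\cup H'|+c\min\{1,\|t\|\}$ for all $t$.*

*Proof.* Let $\varphi(t):=|(H+t)\cap H'|$. The polygon $H\cap H'$ has vertices $(\pm4,0)$, $(\pm2,-2)$, $(\pm2,2)$, and $(0,\frac83)$. A small translation $t$ shifts its edges in parallel, with the following first order effects on its area.

- Of each pair of edges with slope $1$ or $-1$, one moves inwards and the other stays. This loses $2|t_1+t_2|+2|t_1-t_2|=4\|t\|$.
- The edge from $(0,\frac83)$ to $(2,2)$ gains $\frac23t_1+2t_2\le\frac83\|t\|$.
- The other two edges do not move outwards.

Hence $\varphi(t)\le\varphi(0)-\|t\|$ near the origin. By the Brunn–Minkowski inequality, $\sqrt\varphi$ is concave on its support. So $\varphi$ is non-increasing along each ray from the origin, and the claim follows. $\square$

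The vertical section of $H\cup H'$ at $x$ has length $g(x)=\frac{14}3+\frac{|x|}3$ for $|x|\le1$, and $g(x)=6-|x|$ for $1\le|x|\le2$. Elsewhere $g(x)\le4$. Let $\epsilon:=c/10$ and $g_0:=5-\epsilon/8$. The set $J:=\{x:g(x)\ge g_0\}$ consists of two intervals of length $\epsilon/2$, one containing $-1$ and the other containing $1$.

Given positive integers $a_1,\dots,a_n$ with sum $2A$, where $A\in\mathbb N$, let $u:=\epsilon/(2A)$. Let $\eta:=c'u^2/n^2$ for a sufficiently small rational constant $c'>0$. Our instance consists of $H$, $H'$, and the strips
$$V_i:=\{(x,y):|y|\le8\eta^{-n},\ 0\le x-\eta^iy\le a_iu\},\qquad i=1,\dots,n.$$
All coordinates have polynomial bit length. For $i<k$, translates of $V_i$ and $V_k$ overlap in area at most $o_{ik}:=a_ia_ku^2/(\eta^i-\eta^k)$. So in every placement, the union of the strips has area at least $W:=\sum_i|V_i|-\sum_{i<k}o_{ik}$. Let $W^*:=W+\int_{\mathbb R\setminus J}g$.

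**Lemma 18.** *If some subset of the $a_i$ has sum $A$, then $\mathrm{OPT}\le W^*+O(n^2\eta)$. Otherwise $\mathrm{OPT}\ge W^*+u^2/8-O(n\eta)$.*

*Proof.* In the first case, tile $J$ by intervals of lengths $a_iu$, and then shift the $k$-th interval from the left by $9k\eta$ to the right. Translate the strips horizontally so that they meet the $x$-axis in these intervals. Leave $H$ and $H'$ in place. The part of $H\cup H'$ outside the strips has area at most $\int_{\mathbb R\setminus J}g+O(n^2\eta)$.

Points of different intervals have distance between $9\eta$ and $4$. So for $i<k$, the infinite extensions of strips $i$ and $k$ meet only where $9\eta^{1-i}\le|y|\le8\eta^{-i}$. Thus the two strips overlap in area exactly $o_{ik}$. These ranges of $|y|$ are disjoint for different $i$, so no point lies in three strips. The union of the strips therefore has area $W$.

Now suppose that no subset has sum $A$. Let $X$ be any union of $n$ intervals with lengths $a_iu$. None of these intervals meets both components of $J$. Hence $X$ misses a part of length at least $u$ of one component. On that component, the set where $g-g_0\le y$ has length at most $4y$. Since $|X|\le|J|$ and $g\le g_0$ outside $J$, we get
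$$\int_Jg-\int_Xg\ge\int_{J\setminus X}(g-g_0)\ge\frac{u^2}8.\tag{4}$$

Consider any placement. We may assume that it contains $H'$ and $H+t$. We bound the area of $(H+t)\cup H'$ outside the strips.

If $\|t\|\ge1$, note that the strips cover area at most $5\epsilon$ of each hexagon, since the hexagons have height $5$. By Lemma 17, the uncovered area is at least $\int g+c-10\epsilon=\int g$.

If $\|t\|<1$, both hexagons lie in the range $|y|\le4$. Within this range, the strips are contained in $X\times\mathbb R$ for some set $X$ as above, up to area $O(n\eta)$. The upper and lower boundaries of $H$ are $1$-Lipschitz, so the sections of $(H+t)\cup H'$ have length at most $g+4\|t\|$. By Lemma 17, the uncovered area is at least
$$\int g-\int_Xg+(c-4\epsilon)\|t\|-O(n\eta).$$
In both cases, (4) gives the claim. $\square$

For small $c'$, the threshold $W^*+u^2/16$ separates the two cases. This proves the first part of Theorem 5.

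### 4.2 Simple polygons

We use two results.

- For each $\epsilon>0$, given equations $x+y+z=b$ over $\mathbb F_2$, it is NP-hard to decide whether a fraction $1-\epsilon$ of them can be satisfied (the *yes case*) or at most a fraction $3/4$ (the *no case*) [Hås01].
- There is a constant $\beta<1$ with the following property. If a two-prover game has value at most $35/36$ and at most four answers per prover, then its $r$-fold parallel repetition has value at most $\beta^r$ [Raz98].

Fix an integer $q\ge3$. Choose $r$ with $\beta^r\le1/q^2$, and let $\epsilon:=1/(q^2r)$.

We first divide the variables into three classes. Take copies $x^1,x^2,x^3$ of each variable $x$, and two new variables $o^2,o^3$. Replace each equation $x+y+z=b$ by
$$x^1+y^2+z^3=b,\qquad y^1+y^2+o^3=0,\qquad z^1+o^2+z^3=0.$$
In the yes case, a fraction $1-\epsilon$ can still be satisfied. If all three new equations hold, then the assignment $x\mapsto x^1+o^2+o^3$ satisfies the old one. So in the no case, every assignment violates at least a fraction $1/12$ of the new equations.

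Consider the game in which one prover receives a random equation, and the other receives a random variable of this equation. The first prover names a solution of the equation, and the second must name the same value for the variable. In the no case this game has value at most $35/36$.

In the $r$-fold repetition, the questions are a tuple $e$ of equations and a tuple $f$ of variables. Let $n$ be the number of tuples $e$. A solution of $e$ is described by a *label* $\ell\in\mathbb F_2^{2r}$, which lists the values of the first two variables of each equation. The values that $\ell$ gives to $f$ form its *answer* $\pi_f(\ell)+b_{e,f}\in\mathbb F_2^r$. The map $\pi_f$ is linear and does not depend on $e$, since the class of a variable determines its position in an equation.

A *test* $(f,e_1,\dots,e_q)$ is obtained by drawing $f$, and then drawing $q$ independent tuples $e_i$ conditioned on $f$. The number $N_0$ of possible tests is polynomial. Let $N:=qn^2N_0$, and form a list in which each test of probability $p$ appears $\lceil pN\rceil$ times. The *cost* of a labeling $(\ell_e)_e$ is the number of distinct answers of $e_1,\dots,e_q$, summed over the list. By linearity, adding the same vector to all labels does not change the cost.

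**Lemma 19.** *In the yes case, some labeling has cost at most $3N$. In the no case, every labeling has cost at least $(q-1)N$.*

*Proof.* In the yes case, take the labels from a good assignment. All $qr$ equations of a random test hold with probability at least $1-1/q$, and then all answers agree. So the expected number of distinct answers is at most $2$. The rounding adds at most $qN_0\le N$ to the cost.

In the no case, any two of the $q$ answers agree with probability at most $\beta^r$. Indeed, the second prover could draw its own tuple conditioned on $f$ and use the answer of that tuple. The expected number of distinct answers is therefore at least $q-q^2\beta^r\ge q-1$. $\square$

We now build sets of unit cells in which each row encodes a labeling. Create one column for each pair of a list entry and an answer in $\mathbb F_2^r$. Give the columns even $x$-coordinates with pairwise distinct differences. A greedy choice keeps these coordinates polynomially bounded.

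Let $D:=2q(2r+2)$ and $R:=D^{2r}$. For an integer $0\le y<R$, let $\chi(y)\in\mathbb F_2^{2r}$ list the parities of the digits of $y$ in base $D$. For each tuple $e$ we define a set $A_e$ as follows. For each row $0\le y<R$ and each list entry containing $e$, the set $A_e$ has one cell in row $y$. This cell lies in the column of that entry and of the answer of $e$ under the label $\chi(y)$.

**Lemma 20.** *The family $(A_e)_e$ has $\mathrm{OPT}\le4NR$ in the yes case, and $\mathrm{OPT}\ge(q-2)NR$ in the no case.*

*Proof.* In the yes case, let $(\ell_e)_e$ have cost at most $3N$. Move $A_e$ down by the integer whose digits in base $D$ are the bits of $\ell_e$. This integer is less than $2R/D$.

If $0\le y<R$ has no digit $D-1$, then no carries occur, and row $y$ shows the labeling $(\chi(y)+\ell_e)_e$. It thus has at most $3N$ covered cells. At most $(2r+2)R/D$ other rows are non-empty, and each has at most $2qN$ covered cells. The total is at most $4NR$.

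In the no case, we may assume that the translations are integral. To see this, take the cells to be half-open. The area of a union is the average, over $z\in[0,1)^2$, of the number of covered points of $z+\mathbb Z^2$. Each of these numbers is the area of some integral placement.

Two sets with different horizontal shifts share at most one column, by the choice of the coordinates, and hence at most $R$ cells. Setting all horizontal shifts to zero therefore increases the area by at most $n^2R\le NR$. Next, identify rows modulo $R$, which does not increase the number of covered cells. If $A_e$ is shifted vertically by $t_e$, then the number of covered cells in row $y$ is now exactly the cost of the labeling $\ell_e=\chi((y-t_e)\bmod R)$. By Lemma 19, at least $(q-1)NR$ cells are covered. So the original area was at least $(q-2)NR$. $\square$

Finally, we turn each $A_e$ into a simple polygon. We add a thin vertical bar along the left side of each column, and join these bars by a thin horizontal bar below row $0$. We choose the bars so that their total area, over all polygons, is at most $1$. The optima in the two cases then differ by a factor of at least $(q-2)/5$. Since $q$ was arbitrary, this completes the proof of Theorem 5.
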